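\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand\EE{\mathbb{E}}
\newcommand\CC{\mathbb{C}}
\newcommand\RR{\mathbb{R}}
\newcommand\cA{\mathcal{A}}
\newcommand\cB{\mathcal{B}}
\newcommand\cF{\mathcal{F}}
\newcommand\cK{\mathcal{K}}
\newcommand\cL{\mathcal{L}}
\newcommand\cR{\mathcal{R}}
\newcommand\Sep{\mathrm{Sep}}
\newcommand\PSD{\mathrm{PSD}}
\newcommand\BP{\mathrm{BP}}
\DeclareMathOperator{\Tr}{Tr}

\title[Tensor-stable positivity and entanglement annihilation]{On the equivalence of tensor-stable positivity\\ and entanglement annihilation}
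\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compare three properties of a linear map between matrix algebras: all its tensor powers are positive; they send every state to a fully separable operator; they send every block-positive operator to a fully separable one. For each property, it is an open problem whether there are examples besides the obvious ones. Using free semicircular systems, we prove that the three problems are equivalent, which gives the converses of implications due to M\"uller-Hermes, Reeb and Wolf and to Aubrun and M\"uller-Hermes. In fact, one non-trivial map with the weakest property forces a whole ball of maps, of dimension-free radius, to have the strongest. This follows from a comparison theorem for a fixed number of tensor factors, whose constant depends neither on that number nor on the dimensions. We do not decide whether the examples exist.
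\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

We take up a question of M\"uller-Hermes, Reeb and Wolf \cite{MRW16} about linear maps $\Phi:M_d\to M_m$ between complex matrix algebras. Such a map is \emph{tensor-stable positive} if $\Phi^{\otimes n}$ is positive for every $n$. Completely positive maps have this property, and so do their compositions with the transposition, the completely copositive maps. The question is whether there are any others; these would be called \emph{non-trivial}. Our goal is to determine how this problem is related to two other existence problems, which ask for much more.

The first of them comes from quantum information theory. Following Morav\v{c}\'ikov\'a and Ziman \cite{MZ10}, we call $\Phi$ \emph{entanglement annihilating} (or $\infty$-locally entanglement annihilating) if $\Phi^{\otimes n}$ sends every state to a fully separable operator, for every $n$. Entanglement breaking channels have this property, and it is open whether other channels do \cite{MRW16,CMW19}. The second comes from convex geometry. Aubrun and M\"uller-Hermes \cite{AM23} studied maps whose tensor powers send the maximal tensor product of a cone into the minimal one. We call them \emph{max-entanglement annihilating}. A cone is \emph{resilient} if every such map is entanglement breaking. They proved that the Lorentz cones are resilient, and left open the case of the cones of positive semidefinite matrices. The known implications between the three existence statements \cite{MRW16,AM23} are
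\begin{equation}\label{eq:known}
\begin{array}{c}\text{a non-resilient}\\ \text{positive semidefinite}\\ \text{cone}\end{array}
\Longrightarrow
\begin{array}{c}\text{an entanglement}\\ \text{annihilating map that is}\\ \text{not entanglement breaking}\end{array}
\Longrightarrow
\begin{array}{c}\text{a non-trivial}\\ \text{tensor-stable}\\ \text{positive map.}\end{array}
\end{equation}

Non-trivial tensor-stable positive maps do not exist if $d$ or $m$ equals $2$ \cite{MRW16}, or if all tensor powers are required to be decomposable \cite{Mu18}. Their existence would imply that of bound entangled states with non-positive partial transpose \cite{MRW16}. Faisal \cite{Fa26} has recently constructed such states by a different method, and he points out that this leaves tensor-stable positivity undecided.

We prove that both implications in \eqref{eq:known} can be reversed (Theorem \ref{thm:equivalence}). More precisely, if there is one non-trivial tensor-stable positive map, then there is a constant $c>0$ such that, in all dimensions, every Hermiticity preserving map
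\begin{equation}\label{eq:ball}
X\mapsto \Tr(X)I+\Theta(X),\qquad \|\Theta\|_{2\to2}\le c,
\end{equation}
is max-entanglement annihilating. Here $\|\Theta\|_{2\to2}$ is the operator norm of $\Theta$ for the Hilbert--Schmidt norms. This is deduced from an unconditional statement about each fixed number of tensor factors (Theorem \ref{thm:comparison}). We thus settle the relation between the three problems. Their common answer remains open.

The proof uses free probability. The starting point is that, with $s(\cdot)$ a free semicircular system indexed by Hermitian matrices and $\tau$ its trace, we have
$$\Tr\big[Y\big(\Tr(X)I+\Theta(X)\big)\big]=\tau\big[\big(\Tr X+s(\gamma^{-1}\Theta(X))\big)\big(\Tr Y+s(\gamma Y)\big)\big]$$
for every $\gamma>0$. This identity passes to tensor products, and the trace of a product of two positive elements is non-negative. So it is enough to establish positivity for the two semicircular factors separately. We show that each of them is built from an entanglement breaking map, a weak reduction map and the transpose of that reduction map. The last two can be extracted from any non-trivial tensor-stable positive map. Pairing through the trace of a free system is a familiar device in Grothendieck-type inequalities for operator spaces \cite{HT99,PS02}, and positive maps were constructed from free probability in \cite{CHN17}.

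Section \ref{sec:prelim} fixes the notation and recalls what we need about semicircular systems. In Section \ref{sec:reduction} we pass from an arbitrary non-trivial map to reduction maps of all dimensions. Section \ref{sec:free} contains the free probabilistic argument, and Section \ref{sec:main} the main theorems. In Section \ref{sec:examples} we show that the three problems can be tested on one explicit sequence of maps, or on random channels, and that the norm in \eqref{eq:ball} cannot be replaced by the operator norm of the Choi matrix.

\section{Cones, maps and semicircular systems}\label{sec:prelim}

\subsection{Basic definitions}

We write $H_d\subset M_d$ for the real Hilbert space of Hermitian matrices, with scalar product $\Tr(XY)$. All maps between matrix algebras are linear and Hermiticity preserving, so they are determined by their values on Hermitian matrices. The transposition map is denoted by $\top$, and $D$ is the map $X\mapsto\Tr(X)I$, between matrix algebras of any two sizes. The Choi matrix of $\Phi$ is $C_\Phi=\sum_{i,j}E_{ij}\otimes\Phi(E_{ij})$. We put $\omega=\sum_ie_i\otimes e_i$ and denote the flip operator by $F$, so that $C_{\mathrm{id}}=\omega\omega^*$ and $C_\top=F$.

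Each space $H_{d_1}\otimes\cdots\otimes H_{d_k}$ contains three closed convex cones
$$\Sep\subseteq\PSD\subseteq\BP .$$
The cone $\PSD$ consists of the positive semidefinite operators. The cone $\Sep$ of fully separable operators is generated by the products $P_1\otimes\cdots\otimes P_k$ with $P_i\ge0$. The cone $\BP$ of block-positive operators consists of those whose quadratic form is non-negative on product vectors. For the trace pairing, $\PSD$ is self-dual, while $\Sep$ and $\BP$ are dual to each other.

A map is \emph{entanglement breaking} if it is a sum of maps $X\mapsto\langle x,Xx\rangle Q$ with $Q\ge0$ or, equivalently, if its Choi matrix is separable \cite{HSR03}. These maps form a closed convex cone, so averages of them are again entanglement breaking. A \emph{channel} is a completely positive, trace preserving map.

\begin{definition}
Let $\cK,\cL\in\{\Sep,\PSD,\BP\}$ and $n\ge1$. A family $\cF$ of maps, possibly acting in different dimensions, has \emph{type} $(\cK,\cL)_n$ if
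$$(\Phi_1\otimes\cdots\otimes\Phi_k)(\cK)\subseteq\cL\qquad\text{for all }k\le n\text{ and all }\Phi_1,\dots,\Phi_k\in\cF.$$
A map $\Phi$ is \emph{tensor-stable positive}, \emph{entanglement annihilating} or \emph{max-entanglement annihilating} if, for every $n$, the family $\{\Phi\}$ has type $(\PSD,\PSD)_n$, $(\PSD,\Sep)_n$ or $(\BP,\Sep)_n$, respectively. The positive semidefinite cone of $M_d$ is \emph{resilient} if every max-entanglement annihilating map $M_d\to M_d$ is entanglement breaking.
\end{definition}

By duality, $\cF$ has type $(\PSD,\Sep)_n$ if and only if the family of adjoint maps has type $(\BP,\PSD)_n$.

\subsection{Generated families}

For a family $\cF$, let $\langle\cF\rangle$ be the family which, for each pair of dimensions, is the closed convex cone generated by the entanglement breaking maps and by the compositions $C\circ\Phi\circ B$, with $\Phi\in\cF$ and $B,C$ completely positive. It is clear that $\langle\langle\cF\rangle\rangle=\langle\cF\rangle$. If $C$ is completely positive then so is $\top\circ C\circ\top$, and if $E$ is entanglement breaking then so is $\top\circ E$. Therefore
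\begin{equation}\label{eq:transpose}
\Psi\in\langle\Phi\rangle\quad\Longrightarrow\quad\top\circ\Psi\in\langle\top\circ\Phi\rangle .
\end{equation}

\begin{lemma}\label{lem:closure}
Let $\cK\in\{\PSD,\BP\}$. If $\cF$ has type $(\cK,\PSD)_n$, then so does $\langle\cF\rangle$. In particular, the family of entanglement breaking maps has type $(\BP,\PSD)_n$ for all $n$.
\end{lemma}

\begin{proof}
By multilinearity and continuity, we only have to consider tensor products in which each factor is either of the form $X\mapsto\langle x_i,Xx_i\rangle Q_i$ or of the form $C_i\circ\Phi_i\circ B_i$. Let $Z\in\cK$. Contracting $Z$ with the vectors $x_i$ leaves an element of $\cK$ on the remaining factors, or a non-negative number if there are none. The map $\bigotimes B_i$ preserves $\cK$; for $\cK=\BP$, this is because its adjoint preserves $\Sep$. Next, $\bigotimes\Phi_i$ sends the result into $\PSD$. It stays there after we apply $\bigotimes C_i$ and tensor with the $Q_i$. The last assertion is the case $\cF=\emptyset$.
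\end{proof}

\subsection{Semicircular systems}

Let $H$ be a finite-dimensional real Hilbert space, with complexification $H_\CC$. On the full Fock space
$$\Gamma(H)=\CC\Omega\oplus\bigoplus_{k\ge1}H_\CC^{\otimes k},$$
consider the creation operators $\ell(h):\xi\mapsto h\otimes\xi$ and the semicircular elements $s(h)=\ell(h)+\ell(h)^*$, for $h\in H$. Let $\cA(H)$ be the unital $C^*$-algebra generated by the $s(h)$. The vacuum state $\tau=\langle\Omega,\cdot\,\Omega\rangle$ satisfies
\begin{equation}\label{eq:covariance}
\tau(s(h))=0,\qquad\tau(s(h)s(h'))=\langle h,h'\rangle,
\end{equation}
and, by a theorem of Voiculescu, it is a trace on $\cA(H)$ \cite[Section 2.6]{VDN92}.

The product of the vacuum states, which we also denote by $\tau$, is then a trace on the spatial tensor product $\cA(H^{(1)})\otimes\cdots\otimes\cA(H^{(k)})$. If $a$ and $b$ are positive operators belonging to this algebra, then $a^{1/2}$ belongs to it as well, and
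\begin{equation}\label{eq:trace}
\tau(ab)=\tau(a^{1/2}ba^{1/2})\ge0.
\end{equation}

\section{Reduction maps}\label{sec:reduction}

For $0\le t\le1$, define the reduction map
$$R_{d,t}:M_d\to M_d,\qquad R_{d,t}(X)=\Tr(X)I-tX,$$
and the families
$$\cR_{d,t}=\{R_{d,t},\ \top\circ R_{d,t}\},\qquad\cR_t=\bigcup_{d\ge1}\cR_{d,t}.$$
All these maps are self-adjoint. The Choi matrices of $R_{d,t}$ and $\top\circ R_{d,t}$ are $I-t\omega\omega^*$ and $I-tF$.

The two results of this section are essentially known, and we include the proofs in the form that we need. The passage to larger dimensions by embedding and twirling is used for Werner states in \cite[Lemma 1]{Fa26}. The reduction by filtering and twirling goes back to \cite{HH99}, and it was applied to tensor-stable positivity in \cite{MRW16}.

\begin{lemma}\label{lem:lifting}
Let $d\ge2$.
\begin{enumerate}
\item Both maps in $\cR_{d,1/d}$ are entanglement breaking.
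\item If $1/d\le u\le1$ and $0\le t\le u-1/d$, then $R_{m,t}\in\langle R_{d,u}\rangle$ for every $m\ge1$. Consequently, $\cR_t\subseteq\langle\cR_{d,u}\rangle$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $x$ is a uniformly distributed unit vector in $\CC^d$, then
$$\EE\big[\langle x,Xx\rangle(I-xx^*)\big]=\frac{\Tr X}{d}I-\frac{\Tr(X)I+X}{d(d+1)}=\frac{R_{d,1/d}(X)}{d+1}.$$
So $R_{d,1/d}$ is entanglement breaking, and hence so is $\top\circ R_{d,1/d}$.

(2) The map $R_{m,0}=D$ is entanglement breaking. By convexity, it is enough to find some $v\ge u-1/d$ such that $D-v\,\mathrm{id}_{M_m}$ belongs to $\langle R_{d,u}\rangle$. If $m\le d$ and $V:\CC^m\to\CC^d$ is an isometry, then $V^*R_{d,u}(VXV^*)V=R_{m,u}(X)$, and we take $v=u$.

If $m>d$, let $V:\CC^d\to\CC^m$ be a Haar distributed isometry, and put $P=VV^*$. By unitary invariance, $\EE[P\otimes P]=aI+bF$. Taking traces against $I$ and $F$ gives
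$$a=\frac{d(dm-1)}{m(m^2-1)},\qquad b=\frac{d(m-d)}{m(m^2-1)},\qquad\text{so that}\quad 0\le\theta:=\frac ba\le\frac1d .$$
Therefore
$$\EE\big[VR_{d,u}(V^*XV)V^*\big]=\EE\big[\Tr(PX)P-uPXP\big]=(a-ub)\Tr(X)I-(ua-b)X.$$
This is a positive multiple of $\Tr(X)I-vX$, with $v=(u-\theta)/(1-u\theta)\ge u-1/d$. The last assertion follows from \eqref{eq:transpose}.
\end{proof}

\begin{proposition}\label{prop:universal}
If $\Phi:M_d\to M_m$ is positive, but neither completely positive nor completely copositive, then $\cR_t\subseteq\langle\Phi\rangle$ for some $t\in(0,1]$.
\end{proposition}

\begin{proof}
Necessarily $d\ge2$. Choose a vector $\psi$ with $\langle\psi,C_\Phi\psi\rangle<0$, and write it as $\psi=\sum_ie_i\otimes Ke_i$. The map $\Psi(X)=K^*\Phi(X)K$ is positive, and its trace as a linear operator on $M_d$ is
$$\sum_{i,j}\langle e_i,\Psi(E_{ij})e_j\rangle=\langle\psi,C_\Phi\psi\rangle<0.$$
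The average $X\mapsto\int U^*\Psi(UXU^*)U\,dU$ over the unitary group is positive, belongs to $\langle\Phi\rangle$, and has the same trace. It commutes with unitary conjugations, so it equals $\alpha D-\beta\,\mathrm{id}$ for some $\alpha,\beta\in\RR$. Evaluating it at $E_{11}$ gives $\alpha\ge0$ and $\alpha\ge\beta$, while the negativity of the trace reads $\alpha d-\beta d^2<0$. Hence $\alpha>0$, and $u=\beta/\alpha$ lies in $(1/d,1]$. By Lemma \ref{lem:lifting}, we have $R_{k,t}\in\langle\Phi\rangle$ for all $k$ and all $t\in[0,u-1/d]$.

The same argument applies to $\top\circ\Phi$. Together with \eqref{eq:transpose}, it gives some $u'>1/d$ such that $\top\circ R_{k,t}\in\langle\Phi\rangle$ for all $k$ and all $t\in[0,u'-1/d]$. We take $t=\min(u,u')-1/d$.
\end{proof}

\section{Positivity for semicircular-valued maps}\label{sec:free}

For $0<t\le1$, we put
$$\lambda(t)=\sqrt{\frac{t}{2+t}}.$$
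Given a real-linear contraction $V:H_d\to H$ into a finite-dimensional real Hilbert space, we consider the map $L_{t,V}:M_d\to\cA(H)$ defined by
$$L_{t,V}(X)=\Tr(X)\,1+\frac{\lambda(t)}{2}\,s(VX),\qquad X\in H_d.$$
We shall show that tensor products of these maps inherit the positivity properties of the reduction maps. We go through a finite-dimensional model, namely the arrow matrices
$$A_{t,V}(X)=\begin{pmatrix}\Tr X&\lambda(t)(VX)^*\\ \lambda(t)VX&\Tr(X)I\end{pmatrix}\in B(\CC\oplus H_\CC),\qquad X\in H_d,$$
where $VX$ is viewed as a column vector.

\begin{lemma}\label{lem:arrow}
The map $A_{t,V}$ belongs to $\langle\cR_{d,t}\rangle$.
\end{lemma}

\begin{proof}
Write $\lambda=\lambda(t)$. Suppose first that $H=H_d$ and $V=\mathrm{id}$. Then $H_\CC=M_d$, with the Hilbert--Schmidt scalar product. For Hermitian $X$, the quadratic form of $A_{t,\mathrm{id}}(X)$ at $(z,Y)\in\CC\oplus M_d$ is
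\begin{equation}\label{eq:formA}
\Tr(X)\big(|z|^2+\|Y\|_2^2\big)+2\lambda\operatorname{Re}\big(\bar z\Tr(XY)\big).
\end{equation}

Let $g$ be a standard complex Gaussian vector in $\CC^d$, with $\EE[gg^*]=I$, and put $\xi(Y)=\langle g,Yg\rangle-\Tr Y$. We have $\overline{\xi(Y)}=\xi(Y^*)$ and $\EE\,\xi(Y)=0$, and Wick's formula gives
$$\EE[\xi(X)\xi(Y)]=\Tr(XY),\qquad\EE[\xi(X)\xi(Y)\xi(Z)]=\Tr(XYZ)+\Tr(XZY).$$
(The same third moment is used, for another purpose, in \cite[Appendix A]{JL26}.) Consider the random vector $w=(1,\lambda(gg^*-I))\in\CC\oplus M_d$ and the entanglement breaking map
$$E(X)=\EE\big[\langle g,Xg\rangle\,ww^*\big].$$
The quadratic form of $E(X)$ at $(z,Y)$ is $\EE[(\Tr X+\xi(X))\,|z+\lambda\xi(Y)|^2]$, which equals
\begin{equation}\label{eq:formE}
\Tr(X)\big(|z|^2+\lambda^2\|Y\|_2^2\big)+2\lambda\operatorname{Re}\big(\bar z\Tr(XY)\big)+\lambda^2\Tr\big(X(YY^*+Y^*Y)\big).
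\end{equation}
Since $\lambda^2=t/(2+t)$ and $1-\lambda^2=2/(2+t)$, the difference of \eqref{eq:formA} and \eqref{eq:formE} is
$$\frac1{2+t}\Big(\Tr\big(Y^*R_{d,t}(X)Y\big)+\Tr\big(Y^*YR_{d,t}(X)\big)\Big).$$
Under the identification $M_d=\CC^d\otimes\CC^d$, left and right multiplication by a matrix $R$ become $R\otimes I$ and $I\otimes R^\top$. Thus
$$A_{t,\mathrm{id}}(X)=E(X)+\frac{1}{2+t}\Big[0\oplus\big(R_{d,t}(X)\otimes I+I\otimes R_{d,t}(X)^\top\big)\Big],$$
which proves the lemma for $V=\mathrm{id}$.

A general contraction $V$ extends to a complex-linear contraction $M_d\to H_\CC$, and
$$A_{t,V}(X)=(1\oplus V)\,A_{t,\mathrm{id}}(X)\,(1\oplus V)^*+\Tr(X)\big[0\oplus(I-VV^*)\big].$$
The first term is a completely positive image of $A_{t,\mathrm{id}}(X)$, and the second is an entanglement breaking map of $X$.
\end{proof}

The next lemma is a form of the standard estimate for semicircular sums with operator coefficients, see \cite{HP93}.

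\begin{lemma}\label{lem:fock}
There is a completely positive map $\pi:B(\CC\oplus H_\CC)\to B(\Gamma(H))$ such that $L_{t,V}=\pi\circ A_{t,V}$.
\end{lemma}

\begin{proof}
Fix an orthonormal basis $h_1,\dots,h_N$ of $H$, and index the summand $\CC$ by $0$. Put $\ell_0=1$ and $\ell_j=\ell(h_j)$ for $j\ge1$, and let $p$ be the projection onto $\CC\Omega$. The map
$$\pi(Y)=\frac12\sum_{j,k=0}^NY_{jk}\,\ell_j\ell_k^*+\frac12Y_{00}\,p$$
is completely positive, because the sum is the conjugation of $Y\otimes1$ by the row $(\ell_0,\dots,\ell_N)$. Using $\sum_{j\ge1}\ell_j\ell_j^*=1-p$, we find, for $a\in\RR$ and $h\in H$,
\[\pi\begin{pmatrix}a&h^*\\ h&aI\end{pmatrix}=\frac12\big(a+\ell(h)+\ell(h)^*+a(1-p)+ap\big)=a+\frac12s(h).\qedhere\]
\end{proof}

The range of $\pi$ is not contained in $\cA(H)$, and the vacuum state is not a trace on $B(\Gamma(H))$. It is therefore essential that the lower right block of $A_{t,V}(X)$ is exactly $\Tr(X)I$. The entanglement breaking map $E$ does not have this property, and the two reduction maps supply the correction.

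\begin{proposition}\label{prop:pairing}
Let $\cK,\cK'\in\{\PSD,\BP\}$, let $t,t'\in(0,1]$ and $k\le n$, and let $\Theta_i:M_{d_i}\to M_{m_i}$, $1\le i\le k$, be maps with
$$\|\Theta_i\|_{2\to2}\le\tfrac14\lambda(t)\lambda(t').$$
Assume that $\bigcup_i\cR_{d_i,t}$ has type $(\cK,\PSD)_n$ and that $\bigcup_i\cR_{m_i,t'}$ has type $(\cK',\PSD)_n$. Then $\bigotimes_i(D+\Theta_i)$ sends $\cK$ into the dual cone of $\cK'$.
\end{proposition}

\begin{proof}
The maps $V_i=4\Theta_i/(\lambda(t)\lambda(t'))$ are contractions from $H_{d_i}$ to $H_{m_i}$. Consider
$$L_i=L_{t,V_i}:M_{d_i}\to\cA(H_{m_i}),\qquad L_i'=L_{t',\mathrm{id}}:M_{m_i}\to\cA(H_{m_i}).$$
By \eqref{eq:covariance}, for all $X\in H_{d_i}$ and $Y\in H_{m_i}$,
$$\tau\big(L_i(X)L_i'(Y)\big)=\Tr(X)\Tr(Y)+\Tr\big(\Theta_i(X)Y\big)=\Tr\big[Y(D+\Theta_i)(X)\big].$$
By multilinearity, it follows that
\begin{equation}\label{eq:pairing}
\Tr\Big[Y\,\Big(\bigotimes_i(D+\Theta_i)\Big)(X)\Big]=\tau(ab),\qquad a=\Big(\bigotimes_iL_i\Big)(X),\quad b=\Big(\bigotimes_iL_i'\Big)(Y),
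\end{equation}
for all $X\in\bigotimes_iH_{d_i}$ and $Y\in\bigotimes_iH_{m_i}$.

Now let $X\in\cK$ and $Y\in\cK'$. By Lemmas \ref{lem:arrow} and \ref{lem:closure}, the matrix $(\bigotimes_iA_{t,V_i})(X)$ is positive semidefinite. Applying the tensor product of the completely positive maps from Lemma \ref{lem:fock}, we see that $a$ is a positive operator. In the same way, $b$ is positive. Both belong to $\bigotimes_i\cA(H_{m_i})$, so \eqref{eq:pairing} is non-negative by \eqref{eq:trace}.
\end{proof}

\section{Equivalence of the three problems}\label{sec:main}

In the previous section, the assumptions on the input side and on the output side were independent of each other. We now use this freedom twice, to replace $\PSD$ by $\BP$ first on one side and then on both. For $c>0$, let $\cB_c$ be the family of all maps $D+\Theta$ with $\|\Theta\|_{2\to2}\le c$, between matrix algebras of arbitrary sizes.

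\begin{theorem}\label{thm:comparison}
Let $n\ge1$ and $0<t\le1$. If $\cR_t$ has type $(\PSD,\PSD)_n$, then $\cB_{t/3100}$ has type $(\BP,\Sep)_n$.
\end{theorem}

\begin{proof}
Let $d=\lceil385/t\rceil$. Then $td^2\ge385d\ge192(2d+1)$. Since $\lambda(t)^2\ge t/3$ and $\lambda(1/d)^2=1/(2d+1)$, we obtain
$$\tfrac14\lambda(t)\lambda(1/d)\ge\sqrt{\frac{t}{48(2d+1)}}\ge\frac2d .$$
The family $\cR_{d,t}$ has type $(\PSD,\PSD)_n$ by assumption. The family $\cR_{d,1/d}$ has type $(\BP,\PSD)_n$, by Lemma \ref{lem:lifting}(1) and Lemma \ref{lem:closure}. We apply Proposition \ref{prop:pairing} with $\cK=\PSD$, $\cK'=\BP$, $t'=1/d$, all dimensions equal to $d$, and each $\Theta_i$ equal to $-\frac2d\,\mathrm{id}$ or $-\frac2d\top$. As the dual cone of $\BP$ is $\Sep$, we conclude that $\cR_{d,2/d}$ has type $(\PSD,\Sep)_n$.

The maps in $\cR_{d,2/d}$ are self-adjoint, so this family also has type $(\BP,\PSD)_n$. By Lemma \ref{lem:lifting}(2) with $u=2/d$, we have $\cR_{1/d}\subseteq\langle\cR_{d,2/d}\rangle$. Lemma \ref{lem:closure} now shows that $\cR_{1/d}$, which contains maps of every dimension, has type $(\BP,\PSD)_n$.

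Finally, we apply Proposition \ref{prop:pairing} again, in arbitrary dimensions, with $\cK=\cK'=\BP$ and with both parameters equal to $1/d$. It shows that $\cB_c$ has type $(\BP,\Sep)_n$ for
$$c=\tfrac14\lambda(1/d)^2=\frac1{4(2d+1)}.$$
Since $d\le386/t$, we have $4(2d+1)\le3092/t$, and thus $c\ge t/3100$.
\end{proof}

\begin{remark}
We have $\cR_t\subseteq\cB_t$. So, for each $n$, the largest parameter for which either of these two families has type $(\PSD,\PSD)_n$, $(\PSD,\Sep)_n$ or $(\BP,\Sep)_n$ is the same in all six cases, up to a factor of $3100$. We have not tried to optimize this constant.
\end{remark}

\begin{theorem}\label{thm:equivalence}
The following statements are equivalent.
\begin{enumerate}
\item There is a tensor-stable positive map which is neither completely positive nor completely copositive.
\item There is an entanglement annihilating channel which is not entanglement breaking.
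\item For some $d$, the positive semidefinite cone of $M_d$ is not resilient.
\item There is $c>0$ such that $\cB_c$ has type $(\BP,\Sep)_n$ for every $n$.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume (1), and let $\Phi$ be such a map. By Proposition \ref{prop:universal}, we have $\cR_t\subseteq\langle\Phi\rangle$ for some $t>0$. By Lemma \ref{lem:closure}, $\cR_t$ has type $(\PSD,\PSD)_n$ for every $n$. Theorem \ref{thm:comparison} gives (4), with $c=t/3100$.

Assume (4). We may take $c\le1$, and we choose $d>1/c$. The map
$$X\mapsto\frac{\Tr(X)I-cX^\top}{d-c}$$
on $M_d$ is max-entanglement annihilating, since it is a positive multiple of an element of $\cB_c$. It is trace preserving, and its Choi matrix is a positive multiple of $I-cF\ge0$, so it is a channel. The partial transpose of $I-cF$ is $I-c\,\omega\omega^*$, which has the eigenvalue $1-cd<0$. Hence the channel is not entanglement breaking, and both (2) and (3) hold.

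The remaining implications are those in \eqref{eq:known}, from \cite{MRW16,AM23}; here is a short proof. Each of (2) and (3) provides an entanglement annihilating map $\Phi$ which is not entanglement breaking. There is then a positive map $P$ such that $P\circ\Phi$ is not completely positive. Indeed, we can take $P=\mathrm{id}$ if $\Phi$ is not completely positive. Otherwise $C_\Phi$ is a positive multiple of an entangled state, and every entangled state is detected by a positive map \cite{HHH96}. Define
$$\Psi(X)=P(\Phi(X))\oplus P(\Phi(X))^\top .$$
This is the composition of $\Phi$ with a positive map. Tensor powers of positive maps send $\Sep$ into $\PSD$, so $\Psi$ is tensor-stable positive. The map $P\circ\Phi$ is a corner both of $\Psi$ and of $\top\circ\Psi$, so neither of them is completely positive. This proves (1).
\end{proof}

\section{Examples}\label{sec:examples}

\subsection{Explicit maps}

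The existence of non-trivial tensor-stable positive maps was reduced in \cite{MRW16} to a one-parameter family of candidates in each dimension. Theorem \ref{thm:equivalence} leaves a single candidate in each dimension.

\begin{corollary}
For $d\ge4$, consider the maps on $M_d$ given by
$$\Phi_d(X)=\Tr(X)I-\frac2d\,(X+X^\top),\qquad W_d(X)=\frac{d\,\Tr(X)I-2X^\top}{d^2-2}.$$
If the statements of Theorem \ref{thm:equivalence} hold, then $\Phi_d$ and $W_d$ are max-entanglement annihilating for all large $d$. If they fail, then no $\Phi_d$ is tensor-stable positive and no $W_d$ is entanglement annihilating.
\end{corollary}

\begin{proof}
Up to positive factors, both maps belong to $\cB_{4/d}$, which gives the first assertion. We have $\Phi_d=\top\circ\Phi_d$, and the Choi matrix $I-\frac2d(\omega\omega^*+F)$ has the eigenvalue $-1-2/d$ on $\omega$. So $\Phi_d$ is neither completely positive nor completely copositive. The map $W_d$ is the channel from the proof of Theorem \ref{thm:equivalence}, with $c=2/d$, and it is not entanglement breaking.
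\end{proof}

\subsection{Random channels}

We show next that, if examples exist at all, then they are typical among very noisy channels. Let $(f_\alpha)$ be an orthonormal basis of the traceless part of $H_d$, and let $g_{\alpha\beta}$ be independent standard real Gaussian variables. For $0<\varepsilon\le1/3$, define the random trace preserving map
$$\Lambda_{d,\varepsilon}=\frac1d\,(D+\varepsilon\Theta_d),\qquad\Theta_d(X)=\frac1d\sum_{\alpha,\beta=1}^{d^2-1}g_{\alpha\beta}\Tr(f_\alpha X)f_\beta .$$

\begin{proposition}
Fix $0<\varepsilon\le1/3$. With probability tending to one as $d\to\infty$, the map $\Lambda_{d,\varepsilon}$ is a completely copositive channel which is not entanglement breaking. If the statements of Theorem \ref{thm:equivalence} hold and $\varepsilon$ is small enough, then it is max-entanglement annihilating with probability tending to one. If they fail, then the probability that it is entanglement annihilating tends to zero.
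\end{proposition}

\begin{proof}
The Choi matrix $G=d^{-1}\sum g_{\alpha\beta}f_\alpha^\top\otimes f_\beta$ of $\Theta_d$ is an orthogonal projection, and hence a conditional expectation, of a $d^2\times d^2$ GUE matrix whose expected norm tends to $2$. By Jensen's inequality and Gaussian concentration, $\|G\|\le3$ with probability tending to one. The same holds for its partial transpose, which has the same distribution. Likewise, the standard estimate for the norm of a real Gaussian matrix gives $\|\Theta_d\|_{2\to2}\le3$ with probability tending to one. For these facts, see \cite[Chapters 5 and 6]{AS17}. On these events, $\Lambda_{d,\varepsilon}$ is completely positive and completely copositive, and $d\Lambda_{d,\varepsilon}\in\cB_{3\varepsilon}$.

It remains to see that $I+\varepsilon G$ is entangled, which follows from the usual net argument. For unit vectors $x,y\in\CC^d$, the variable $\langle x\otimes y,G(x\otimes y)\rangle$ is a centered Gaussian of variance at most $d^{-2}$. Its modulus exceeds $5d^{-1/2}$ with probability at most $2e^{-25d/2}$. Take a $\frac18$-net of the unit sphere with at most $17^{2d}$ points. Since $4\log17<25/2$, the bound $5d^{-1/2}$ holds for all pairs from the net with probability tending to one. Passing from the net to the sphere costs a factor $4/3$ in each variable, so that
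$$\sup_{x,y}|\langle x\otimes y,G(x\otimes y)\rangle|\le10d^{-1/2}.$$
If $I+\varepsilon G$ were separable, then, as $\Tr G=0$, we would get
$$\varepsilon\Tr G^2=\Tr[G(I+\varepsilon G)]\le10d^{-1/2}\Tr(I+\varepsilon G)=10d^{3/2}.$$
This fails with probability tending to one, because $d^{-2}\Tr G^2\to1$ in probability. The last two assertions now follow from statements (4) and (2) of Theorem \ref{thm:equivalence}.
\end{proof}

\subsection{Choi matrices close to the identity}

Johnston and Lovitz \cite{JL26} ask whether all states whose eigenvalue ratio is below some dimension-free constant larger than one are undistillable. This suggests replacing $\|\Theta\|_{2\to2}$ by the operator norm of $C_\Theta$ in statement (4). The resulting statement is false.

\begin{proposition}
For every $\varepsilon\in(0,1]$, there is an $n$ such that the family of all maps $\Phi$ with $\|C_\Phi-I\|\le\varepsilon$ does not have type $(\PSD,\Sep)_n$.
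\end{proposition}

\begin{proof}
Take $d>1/\varepsilon$, and let $Z$ be the Choi matrix of $\Psi=R_{d,\varepsilon}^{\otimes k}$. It is real and symmetric, and
$$\frac{\|Z\|_1}{\Tr Z}=\Big(\frac{d^2+\varepsilon d-2}{d^2-\varepsilon d}\Big)^k>\frac1\varepsilon$$
for $k$ large. Let $\Phi$ be the map on $M_{d^k}$ with Choi matrix $I-\varepsilon\operatorname{sign}(Z)$. With $\omega\in\CC^{d^k}\otimes\CC^{d^k}$, we have
$$\langle\omega,(\Phi\otimes\Psi)(\omega\omega^*)\,\omega\rangle=\Tr(C_\Phi^\top Z)=\Tr Z-\varepsilon\|Z\|_1<0.$$
Thus the image of $\omega\omega^*$ under $\Phi\otimes(\top\circ R_{d,\varepsilon})^{\otimes k}$ has a partial transpose which is not positive, and so it is not separable. Each of the $k+1$ factors has a Choi matrix within $\varepsilon$ of the identity.
\end{proof}

\end{document}
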